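\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}

\DeclareMathOperator{\Mod}{Mod}

\begin{document}
\title[Optimal dilatation from the ellipse of inertia]{Optimal quasiconformal parametrization of metric surfaces from the ellipse of inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Romney, conjectured by Rajala: a metric surface $X$ of locally finite Hausdorff 2-measure which is quasiconformally equivalent to a simply connected domain $\Omega \subset \mathbb{R}^2$ admits a homeomorphism onto $\Omega$ that changes the modulus of each curve family by a factor between $2/\pi$ and $4/\pi$. In place of the ellipse realizing a Banach--Mazur distance, we use the ellipse of inertia. The Beltrami coefficient is then given by an explicit formula, and both constants come from a single one-dimensional comparison.
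\end{abstract}

\maketitle

\section{Introduction}

The uniformization problem for metric surfaces asks when a metric space homeomorphic to a planar domain or to the sphere can be mapped onto that model with controlled distortion. Bonk and Kleiner \cite{BK} solved the quasisymmetric version for Ahlfors 2-regular spheres. Rajala \cite{Raj} solved the quasiconformal version for planes and spheres of locally finite Hausdorff 2-measure. Later developments are surveyed in \cite{Nta}. This note concerns how small the distortion can be made, once some quasiconformal parametrization is known to exist.

We first fix terminology. Each metric space $X$ carries its Hausdorff 2-measure $\mathcal{H}^2$, normalized to agree with area in the Euclidean plane. A Borel function $\rho: X \to [0,\infty]$ is {\it admissible} for a curve family $\Gamma$ if its integral along each locally rectifiable member of $\Gamma$ is at least $1$. The {\it modulus} of $\Gamma$ is
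$$\Mod \Gamma = \inf\Big\{ \int_X \rho^2 \, d\mathcal{H}^2 : \rho \text{ is admissible for } \Gamma \Big\}.$$
A property holds for {\it almost every curve} if it fails only on a family of modulus zero. We call a homeomorphism $f$ {\it $K$-quasiconformal}, or just {\it quasiconformal}, when $\Mod f\Gamma$ lies between $K^{-1}\Mod\Gamma$ and $K \Mod \Gamma$ for every $\Gamma$.

Rajala \cite[Thm.~1.5]{Raj} showed that $K=2$ can always be achieved for maps onto a simply connected planar domain. He also proposed the following sharp statement, which Romney \cite[Thm.~1.2]{Rom} proved.

\begin{thm}[Romney] \label{thm:main}
Suppose that $X$ is a metric space of locally finite Hausdorff 2-measure and that $\Omega \subset \mathbb{R}^2$ is a simply connected domain. Then $X$ admits a quasiconformal homeomorphism onto $\Omega$ if and only if it admits one, $f: X \to \Omega$, such that
\begin{equation} \label{equ:modulus}
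\frac{2}{\pi}\Mod \Gamma \leq \Mod f\Gamma \leq \frac{4}{\pi}\Mod \Gamma
\end{equation}
for every curve family $\Gamma$ in $X$.
\end{thm}

The plane with the $\ell^\infty$ norm shows that neither constant can be improved \cite[Ex.~2.2]{Raj}.

Our purpose is to give a simpler proof of Theorem \ref{thm:main}. Like Romney, we follow the scheme of \cite[Sec.~14]{Raj}. One differentiates a given parametrization to get a field of convex bodies, attaches an ellipse to each body, and makes these ellipses round by the measurable Riemann mapping theorem. The difficulty is to find one ellipse that yields both constants. John's ellipse, which is used in \cite{Raj} and \cite[Sec.~6]{NR}, is adapted to the constant $4/\pi$ alone.

Romney takes the ellipse realizing the Banach--Mazur distance to the disk, as does Ikonen \cite{Iko} in his extension of the theorem to other surfaces. The proof in \cite{Rom} obtains this ellipse by compactness and finds four alternating contact points by a variational argument. The contact points give two transcendental bounds for the area, which are estimated over the range allowed by John's theorem. A further argument shows that the ellipse is unique. The contact point and uniqueness statements also follow from results of Ader and Maurey, for which recent proofs are given in \cite{GK,BIN}.

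We show that the ellipse of inertia works too, and that it makes all of these steps unnecessary. It is found by solving a quadratic equation, so its existence and measurability are immediate and there is no uniqueness to prove. The two area bounds come from one comparison, made first with a rectangle and then with a rhombus. The idea of using this ellipse to pass from a field of norms to a Riemannian metric is familiar in Finsler geometry, where the result is called the Binet--Legendre metric; see Matveev and Troyanov \cite{MT}.

\section{Area and radii of isotropic convex bodies}

The two lemmas of this section contain all the convex geometry that we need, and they are proved from scratch.

We identify $\mathbb{R}^2$ with $\mathbb{C}$ and write $w = x+iy$. By a {\it symmetric convex body} we mean a compact convex set $A = -A$ having interior points. Its area is $|A|$. We write $\ell(A)$ for the radius of the largest disk about $0$ contained in $A$, and $L(A)$ for the radius of the smallest one containing $A$. We say that $A$ is {\it isotropic} if
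$$\int_A w^2 \,dx\,dy = 0,$$
that is, if its ellipse of inertia is round. Rotations and dilations preserve this property.

\begin{lemm} \label{lemm:area}
Every isotropic symmetric convex body $A$ satisfies
$$2L(A)^2 \leq |A| \leq 4\ell(A)^2.$$
\end{lemm}

\begin{proof}
Let $[-k,k]$ be the projection of $A$ to the $y$-axis, and let $2u(y)$ be the length of the horizontal section of $A$ at height $y$. The function $u$ is even, concave on $[-k,k]$, and zero elsewhere. In particular it is nonincreasing on $[0,\infty)$, and $\int_0^\infty u = |A|/4$. For a nonincreasing function $v: [0,\infty) \to [0,\infty)$ with bounded support, put
$$\Phi(v) = \int_0^\infty \Big( \frac{v(y)^3}{3} - y^2 v(y) \Big)\, dy.$$
Among intervals of a given length, the centered one minimizes $\int x^2\,dx$. Hence
$$4\Phi(u) \leq \int_A (x^2 - y^2)\,dx\,dy = 0.$$

Suppose that $\int_0^\infty v = |A|/4$ and that, for some $c \geq 0$,
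\begin{equation} \label{equ:crossing}
u \geq v \ \text{ on } [0,c), \qquad u \leq v \ \text{ on } (c,\infty).
\end{equation}
We claim that then $\Phi(v) \leq 0$. Indeed, $q(y) = v(y)^2 - y^2$ is decreasing, and $u^3 - v^3 \geq 3v^2(u-v)$ by convexity, so that
$$\Phi(u) - \Phi(v) \geq \int_0^\infty q\,(u-v)\,dy = \int_0^\infty \big(q - q(c)\big)(u-v)\,dy \geq 0.$$
We apply the claim to two rotations of $A$, writing $\ell = \ell(A)$ and $L = L(A)$.

{\it The rectangle.} Rotate $A$ so that $i\ell \in \partial A$. A supporting line at this point is tangent to the inscribed disk, so $k = \ell$. Let $s = |A|/(4\ell)$, and let $v = s$ on $[0,\ell]$ and $v=0$ on $(\ell,\infty)$. Then $u-v$ is nonincreasing on $[0,\ell]$ and zero afterwards, which gives \eqref{equ:crossing}. Thus
$$0 \geq \Phi(v) = \frac{s\ell}{3}\,(s^2 - \ell^2).$$
So $s \leq \ell$, that is, $|A| \leq 4\ell^2$.

{\it The rhombus.} Rotate $A$ instead so that it contains the real points $\pm L$. Then $u(0) = L$. Let $s = |A|/(2L)$ and $v(y) = L\max\{1 - y/s, 0\}$. The points $\pm L$ and two opposite points of $A$ at heights $\pm k$ span a parallelogram of area $2Lk$, so $k \leq s$. Therefore $u-v$ is concave on $[0,k]$. It vanishes at $0$ and is nonpositive on $(k,\infty)$, which gives \eqref{equ:crossing}. Thus
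$$0 \geq \Phi(v) = \frac{Ls}{12}\,(L^2 - s^2).$$
So $L \leq s$, that is, $2L^2 \leq |A|$.
\end{proof}

A square gives equality on both sides. Next we write down a linear map that makes a given body isotropic.

\begin{lemm} \label{lemm:formula}
For a symmetric convex body $A$, set
$$a = \int_A |w|^2\,dx\,dy, \qquad b = \int_A w^2\,dx\,dy, \qquad \mu = \mu(A) = \frac{-b}{a + \sqrt{a^2 - |b|^2}},$$
and let $Tw = w + \mu \overline{w}$. Then $|\mu|<1$, the body $TA$ is isotropic, and
\begin{equation} \label{equ:bound}
\frac{1+|\mu|}{1-|\mu|} \leq \frac{|A|}{2\ell(A)^2}.
\end{equation}
\end{lemm}

\begin{proof}
Since $A$ has interior points, $|b|<a$ and hence $|\mu|<1$. The map $T$ has determinant $1-|\mu|^2$ and operator norm $1+|\mu|$. By the choice of $\mu$,
$$\int_{TA} w^2\,dx\,dy = (1-|\mu|^2)\,\big(b + 2a\mu + \overline{b}\mu^2\big) = 0.$$
Lemma \ref{lemm:area} now gives
$$2(1+|\mu|)^2\ell(A)^2 \leq 2L(TA)^2 \leq |TA| = (1-|\mu|^2)|A|,$$
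which is \eqref{equ:bound}.
\end{proof}

The inequality in Lemma \ref{lemm:area} is the one that Romney \cite[Lem.~2.1]{Rom} proved for the Banach--Mazur position. Each half of it, in a position chosen for that half, goes back to Behrend \cite{Beh}. Comparison of second moments with those of a cylinder or a double cone is a classical method; see Hensley \cite{Hen}, Ball \cite{Ball}, Milman and Pajor \cite{MP}, and Fradelizi \cite{Fra}. In fact, Lemma \ref{lemm:area} can also be assembled from the known sharp bounds for second moments in terms of widths and central sections. What appears to be new is the observation that the isotropic position gives both of Rajala's constants at once.

\section{Proof of the main theorem}

The passage from convex bodies to modulus is standard and goes back to \cite[Sec.~14]{Raj}, from which \cite{Rom} quotes it. For completeness we derive it here from the basic theory of Sobolev maps.

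Let $h: \Omega \to Y$ be a $K$-quasiconformal homeomorphism onto a metric space of locally finite Hausdorff 2-measure. By Williams \cite[Thm.~1.1]{Wil}, both $h$ and $h^{-1}$ belong to the Sobolev class $N^{1,2}_{\mathrm{loc}}$. Consequently $h$ has an approximate metric derivative $N_z$ at a.e.\ $z \in \Omega$ \cite[Prop.~4.3]{LW1}. This is a seminorm on $\mathbb{R}^2$ depending measurably on $z$. Put
$$C_z = \{w : N_z(w) \leq 1\}, \qquad J(z) = \pi/|C_z|,$$
where $J(z) = 0$ if $N_z$ is not a norm. When $Y$ is a planar domain, $N_z(w) = |Dh(z)w|$ and $J = |\det Dh|$. We use the following three facts, all of which can be found in \cite[Sec.~2.6]{MN}.

\begin{enumerate}
\item[(a)] {\it Length formula} \cite[Lem.~3.1]{LW2}. For almost every curve $\gamma$ in $\Omega$, parametrized by arc length, $h\circ\gamma$ is locally rectifiable with length element $N_{\gamma(t)}(\dot\gamma(t))\,dt$.
\item[(b)] {\it Area formula} \cite[Thm.~3.2]{Kar}. There is a Borel set $G \subset \Omega$ of full measure such that $\mathcal{H}^2(hE) = \int_E J$ for all Borel sets $E \subset G$.
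\item[(c)] {\it Distortion inequality.} For a.e.\ $z \in \Omega$ we have $\max_{|w|=1} N_z(w)^2 \leq K J(z)$.
\end{enumerate}

It follows that $N_z$ is a norm for a.e.\ $z$. By (c), it is enough to check that a Borel set $Z$ on which $N_z \equiv 0$ has area zero. Let $g \in L^2_{\mathrm{loc}}(Y)$ be an upper gradient of $h^{-1}$. Along almost every curve in $Y$, the map $h^{-1}$ is absolutely continuous and multiplies the length element by at most $g$ \cite[Sec.~3]{Wil}. Since $h^{-1}$ preserves families of modulus zero, (a) gives
$$\int_\gamma \chi_Z\,ds \leq \int_{h\circ\gamma} g\,\chi_{hZ}\,ds = 0$$
for almost every curve $\gamma$ in $\Omega$. Taking horizontal segments and using Fubini's theorem, we get $|Z| = 0$.

Almost every curve has zero length in a given null set, so we are free to redefine $N_z$ as the Euclidean norm on such a set. We may thus assume that every $N_z$ is a norm and that $(z,w) \mapsto N_z(w)$ is Borel.

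The next lemma will give both halves of \eqref{equ:modulus}.

\begin{lemm} \label{lemm:modulus}
Let $h: \Omega \to Y$ and $h': \Omega \to Y'$ be quasiconformal homeomorphisms as above, with data $N, J$ and $N', J'$, and let $\lambda > 0$. If
$$\frac{N_z(w)^2}{J(z)} \leq \lambda\, \frac{N'_z(w)^2}{J'(z)}$$
for a.e.\ $z$ and all $w$, then $\Mod h'\Gamma \leq \lambda \Mod h\Gamma$ for every curve family $\Gamma$ in $\Omega$.
\end{lemm}

\begin{proof}
Choose a Borel set $G$ of full measure on which the hypothesis holds and (b) holds for both maps. Given $\rho$ admissible for $h\Gamma$, define $\rho'$ on $Y'$ by
$$\rho'\circ h' = \chi_G\, (\lambda J/J')^{1/2}\,(\rho\circ h).$$
Then $(\rho'\circ h')N' \geq (\rho\circ h)N$ on $G$. By (a), we have $\int_{h'\circ\gamma}\rho'\,ds \geq \int_{h\circ\gamma}\rho\,ds \geq 1$ for all $\gamma \in \Gamma$ outside a family $\Gamma_0$ of modulus zero. As $h'$ is quasiconformal, $\Mod h'\Gamma_0 = 0$. Hence, by (b),
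$$\Mod h'\Gamma \leq \int_{h'G} (\rho')^2\,d\mathcal{H}^2 = \lambda\int_G (\rho\circ h)^2 J \leq \lambda \int_Y \rho^2\,d\mathcal{H}^2.$$
Now take the infimum over $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Only one implication needs proof. Let $h: \Omega \to X$ be a $K$-quasiconformal homeomorphism, with $N_z$, $C_z$ and $J$ as above. Define $\mu(z) = \mu(C_z)$ on $\Omega$ by the formula in Lemma \ref{lemm:formula}, and set $\mu = 0$ elsewhere. This function is measurable by Fubini's theorem. Inequality (c) says that $|C_z| \leq \pi K \ell(C_z)^2$, so \eqref{equ:bound} shows that $\|\mu\|_\infty < 1$.

The measurable Riemann mapping theorem \cite[Ch.~5]{AIM} therefore provides a quasiconformal homeomorphism $\nu$ of $\mathbb{C}$ with $\overline{\partial}\nu = \mu\,\partial\nu$ a.e. If $\Omega \neq \mathbb{C}$, then $\nu(\Omega)$ is a simply connected proper subdomain of $\mathbb{C}$, and we postcompose $\nu|_\Omega$ with a conformal map of $\nu(\Omega)$ onto $\Omega$. In either case we obtain a quasiconformal homeomorphism $\nu: \Omega \to \Omega$ such that, for a.e.\ $z$,
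$$D\nu(z)w = \partial\nu(z)\,\big(w + \mu(z)\overline{w}\big), \qquad \partial \nu(z) \neq 0.$$

Let $N', J'$ be the data of $\nu$. For a.e.\ $z$, the body $A_z = D\nu(z)C_z$ is isotropic by Lemma \ref{lemm:formula}, and its area is $\pi J'(z)/J(z)$. Since $D\nu(z)$ maps $\partial C_z$ onto $\partial A_z$, we also have $\ell(A_z) N_z \leq N_z' \leq L(A_z) N_z$. Lemma \ref{lemm:area} now yields
$$\frac{\pi}{4}\cdot\frac{N_z(w)^2}{J(z)} \leq \frac{N'_z(w)^2}{J'(z)} \leq \frac{\pi}{2}\cdot\frac{N_z(w)^2}{J(z)}$$
for all $w$. Applying Lemma \ref{lemm:modulus} to the pairs $(h,\nu)$ and $(\nu,h)$, we find that
$$\Mod \nu\Gamma \leq \frac{4}{\pi}\Mod h\Gamma \qquad\text{and}\qquad \Mod h\Gamma \leq \frac{\pi}{2}\Mod \nu\Gamma$$
for every curve family $\Gamma$ in $\Omega$. Thus $f = \nu\circ h^{-1}$ satisfies \eqref{equ:modulus}.
\end{proof}

\end{document}
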